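\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathrm F}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\A}{\mathcal A}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}

\title{Finiteness properties of Hurwitz stabilizers in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the stabilizer of a Coxeter system under the Hurwitz action of the braid group need not be finitely presented, and that for every $d\geq 1$ it can be of type $\F_d$ without being of type $\F_{d+1}$.
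\end{abstract}
\maketitle

\section*{Introduction}

The braid group $B_n$ acts on $n$-tuples of elements of any group by Hurwitz moves. Let $W$ be a Coxeter group with simple reflections $\bs=(s_1,\dots,s_n)$. The orbit of $\bs$ consists of all shortest factorizations of the Coxeter element $s_1\cdots s_n$ into reflections \cite{is,bdsw}. This extends the transitivity of mutation of complete exceptional sequences over hereditary algebras \cite{cb,rin}. The action on these factorizations is therefore determined by a single subgroup $\Stab(\bs)\subseteq B_n$, the \emph{Hurwitz stabilizer}.

When $W$ is finite, this subgroup has finite index, and so it inherits the finiteness properties of $B_n$. Much less is known when $W$ is infinite. A conjecture of Kluitmann from 1991 proposes generators for it; see \cite{gph}, where the conjecture is reported to be open even in small cases. L\"onne \cite{lon} found finite presentations for the subgroups of $B_n$ generated by powers of band generators with exponents at least three. This leaves the question whether $\Stab(\bs)$ is always finitely presented and, more generally, of type $\F_\infty$. We know of no earlier answer. (A group is of type $\F_d$ if it has a classifying space with finite $d$-skeleton. Thus $\F_1$ means finitely generated and $\F_2$ means finitely presented.)

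In this paper, we show that the answer is negative in every degree: \emph{for each $d\geq1$, there is an irreducible Coxeter system whose Hurwitz stabilizer is of type $\F_d$ but not of type $\F_{d+1}$}. The same holds for stabilizers of complete exceptional sequences over path algebras of connected quivers. We also show that the stabilizer is never finitely presented when $W$ is right-angled and not word hyperbolic. When all components of $W$ are finite or affine, we decide both questions completely. The stabilizer is then finitely presented exactly when at most one component has type $\widetilde A_1$, and of type $\F_\infty$ exactly when at most one component is infinite. Kluitmann's conjecture is not addressed here, and we do not determine the finiteness properties for arbitrary $W$.

Groups of type $\F_d$ but not $\F_{d+1}$ go back to Stallings \cite{sta} and Bieri \cite{bie}, and many more were found by Bestvina and Brady \cite{bb}. Zaremsky \cite{zar} constructed examples inside pure braid groups as kernels of characters. Our smallest example is such a kernel, and its finite generation can also be read off from \cite{kmm}. The use of central elements in cell stabilizers is familiar from the theory of $\Sigma$-invariants (see \cite{mmv}), and our Euler characteristic argument is Milnor's \cite{mil}. The new ingredient is a character attached to each affine Coxeter group, defined on a finite index subgroup of the braid group, which separates the full twist from all other Dehn twists.

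Section \ref{sec1} collects what we need about finiteness properties, braids and roots. The character is constructed, and the results above are proved, in Section \ref{sec2}.

\section{Background}\label{sec1}

\subsection{Finiteness properties}
We refer to \cite{geo,bie} for the properties $\F_m$ and $\FP_m(\Q)$. The first implies the second, and a group of type $\FP_m(\Q)$ has finite-dimensional rational homology in degrees at most $m$. Both properties are invariant under commensurability, pass to retracts \cite{alo}, and are preserved by taking the product with $\Z$.

\begin{lemma}\label{lem:central}
Let $\chi\colon G\to\Q$ be a homomorphism with cyclic image, and let $z\in G$ be central with $\chi(z)\neq0$. Then $G$ is of type $\F_m$ if and only if $\ker\chi$ is.
\end{lemma}
\begin{proof}
The subgroup $\ker\chi\times\langle z\rangle$ has finite index in $G$.
\end{proof}

\begin{theorem}[{\cite{bro}; see also \cite[Sect.~7.3]{geo}}]\label{thm:brown}
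Let $G$ act on an $(m-1)$-connected simplicial complex with finitely many orbits of simplices. Suppose that the stabilizer of each simplex fixes it pointwise and is of type $\F_m$. Then $G$ is of type $\F_m$.
\end{theorem}

\begin{lemma}[{cf.~\cite{mil}}]\label{lem:milnor}
Suppose that $G$ has a finite classifying space of dimension $m$ and non-zero Euler characteristic. Then the kernel $K$ of a surjection $G\to\Z$ is not of type $\FP_m(\Q)$.
\end{lemma}
\begin{proof}
The rational homology of $K$ vanishes above degree $m$. If $K$ were of type $\FP_m(\Q)$, it would thus be finite-dimensional. The exact sequence
\[
\cdots\to H_i(K;\Q)\xrightarrow{t-1}H_i(K;\Q)\to H_i(G;\Q)\to H_{i-1}(K;\Q)\to\cdots
\]
would then show that $G$ has Euler characteristic zero.
\end{proof}

\subsection{Braids and tethers}\label{sec:braids}
Standard facts about mapping class groups are taken from \cite{fm}. Let $D$ be a closed disc with a base point $*\in\partial D$, and let $Z$ be a set of $n$ marked points in its interior. The braid group $B(Z)$ consists of the isotopy classes of homeomorphisms of $D$ which preserve $Z$ and fix $\partial D$ pointwise. The pure braid group $P(Z)$ is the finite index subgroup fixing each point of $Z$. Both are of type $\F_\infty$.

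For $Y\subseteq Z$, forgetting the other points gives a homomorphism $\pi_Y\colon P(Z)\to P(Y)$. It sends the Dehn twist about a simple closed curve to the twist about the same curve. Twists about curves surrounding the same number of marked points are conjugate in $B(Z)$, and they are trivial if this number is at most one. The twist $\Delta^2$ about a curve surrounding all of $Z$ is central. For $n\geq3$, the quotient $P(Z)/\langle\Delta^2\rangle$ has as a classifying space the variety of $n-2$ distinct ordered points in $\mathbb C\setminus\{0,1\}$. It therefore has a finite classifying space of dimension $n-2$, with Euler characteristic $(-1)^n(n-2)!$.

A \emph{tether} is an embedded arc from $*$ to a marked point whose interior avoids $Z\cup\partial D$. For $Y\subseteq Z$, let $\A(Z,Y)$ be the simplicial complex whose vertices are the isotopy classes of tethers ending in $Y$. A set of vertices is a simplex if it can be represented by tethers meeting only in $*$. In particular, these tethers have distinct endpoints.

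\begin{theorem}[{\cite[Prop.~7.2]{hw}}]\label{thm:hw}
The complex $\A(Z,Y)$ is $(|Y|-2)$-connected.
\end{theorem}

Here the result of Hatcher and Wahl is applied to the surface obtained from $D$ by removing small open discs around the points of $Z\setminus Y$.

The group $P(Z)$ acts on $\A(Z,Y)$ with finitely many orbits of simplices. Removing a thin neighbourhood of the tethers of a simplex $\sigma$ leaves a disc $D_\sigma$, containing the set $Z_\sigma$ of untethered points. The stabilizer of $\sigma$ in $P(Z)$ fixes $\sigma$ pointwise, and it is the pure braid group of $(D_\sigma,Z_\sigma)$.

\subsection{The Hurwitz action}
Fix tethers to all the points $z_1,\dots,z_n$ of $Z$, meeting only in $*$ and numbered in their order there. They determine free generators $x_1,\dots,x_n$ of $F=\pi_1(D\setminus Z,*)$, whose product is the boundary loop, and they identify $B(Z)$ and $P(Z)$ with $B_n$ and $P_n$.

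A tuple $\bg=(g_1,\dots,g_n)$ in a group $G$ is the same thing as the homomorphism $\rho\colon F\to G$ with $\rho(x_i)=g_i$. The \emph{Hurwitz action} is given by $b\cdot\rho=\rho\circ b_*^{-1}$. We choose orientations so that the standard generator $\sigma_i$ replaces $(g_i,g_{i+1})$ with $(g_ig_{i+1}g_i^{-1},g_i)$ and keeps the other entries. The stabilizer of $\bg$ is denoted by $\Stab(\bg)$.

The action commutes with simultaneous conjugation of the entries. The twist $\Theta_j$ about the standard curve around $z_1,\dots,z_j$ conjugates the first $j$ entries by $g_1\cdots g_j$ and keeps the others. Note that $\Theta_n=\Delta^2$.

For $J\subseteq\{1,\dots,n\}$, we write $\bg_J$ for the subtuple indexed by $J$, and we abbreviate $P_J=P(\{z_j\}_{j\in J})$ and $\pi_J\colon P_n\to P_J$.

\begin{lemma}\label{lem:retract}
Let $\bg$ be a tuple in $G$.
\begin{itemize}
\item[(a)] Suppose that $G=G_1\times\dots\times G_k$ and $\{1,\dots,n\}=J_1\sqcup\dots\sqcup J_k$, with $g_j\in G_l$ for $j\in J_l$. Then $b\in P_n$ fixes $\bg$ if and only if $\pi_{J_l}(b)$ fixes $\bg_{J_l}$ for all $l$.
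\item[(b)] Suppose that some endomorphism of $G$ fixes $g_j$ for $j\in J$ and kills $g_j$ for $j\notin J$. Then $\Stab(\bg_J)\cap P_J$ is a retract of $\Stab(\bg)\cap P_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Forgetting the points outside $J$ gives a surjection $f_J\colon F\to F_J=\langle x_j\mid j\in J\rangle$ which kills the other generators and is equivariant with respect to $\pi_J$. Let $\rho_J\colon F_J\to G$ correspond to $\bg_J$. In (a), the components of $\rho$ are the maps $\rho_{J_l}\circ f_{J_l}$, and the claim follows.

In (b), the composite of $\rho$ with the given endomorphism is $\rho_J\circ f_J$. Hence $\pi_J$ maps $\Stab(\bg)\cap P_n$ into $\Stab(\bg_J)$. Let $D_J$ be a thin neighbourhood of the tethers indexed by $J$. Extending homeomorphisms of $D_J$ by the identity gives a section of $\pi_J$. By van Kampen's theorem, $F$ is the free product of $F_J$ and a subgroup carried by the complement of $D_J$. A braid supported in $D_J$ acts trivially on the second factor, so it fixes $\rho$ whenever it fixes $\rho_J$.
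\end{proof}

\subsection{Roots and the Euler form}
Let $W$ be a Coxeter group with simple reflections $\bs=(s_1,\dots,s_n)$, listed in any order, and with Coxeter matrix $(m_{ij})$. Put $c=s_1\cdots s_n$. Let $V$ be the real vector space with basis $\alpha_1,\dots,\alpha_n$, equipped with the symmetric form $\langle\alpha_i,\alpha_j\rangle=-2\cos(\pi/m_{ij})$. For a root $\beta$, the reflection $s_\beta$ acts by $v\mapsto v-\langle\beta,v\rangle\beta$.

We use the following facts from \cite[Ch.~5 and 6]{hum}. The group $W$ embeds in $\GL(V)$ as a discrete subgroup. Every root is positive or negative, and the positive roots which $c$ makes negative are
\[
\gamma_k=s_n\cdots s_{k+1}\alpha_k\qquad(1\leq k\leq n).
\]
If $W$ is irreducible affine, then the form is positive semidefinite, and its radical is spanned by a vector $\delta=\sum\delta_i\alpha_i$ with all $\delta_i>0$. The image $\overline W$ of $W$ in $\GL(V/\R\delta)$ is then finite. We count the infinite dihedral group $\widetilde A_1$ as affine.

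The \emph{Euler form} $E$ is the bilinear form on $V$ for which $E(\alpha_i,\alpha_j)$ equals $\langle\alpha_i,\alpha_j\rangle$, $1$ or $0$, according as $i<j$, $i=j$ or $i>j$. Thus $E(x,y)+E(y,x)=\langle x,y\rangle$, and $E(\beta,\beta)=1$ for every root $\beta$. We call a list of roots $(\beta_1,\dots,\beta_j)$ \emph{triangular} if $E(\beta_l,\beta_k)=0$ for $l>k$. Such a list is linearly independent, and $E$ is non-degenerate on its span. The next lemma is well known (compare \cite{how,is}).

\begin{lemma}\label{lem:euler}
\begin{itemize}
\item[(a)] Every tuple in the Hurwitz orbit of $\bs$ has the form $(s_{\beta_1},\dots,s_{\beta_n})$ for a triangular list of roots.
\item[(b)] Let $(\beta_1,\dots,\beta_j)$ be triangular, with span $U$, and put $w=s_{\beta_1}\cdots s_{\beta_j}$. Then, for all $x\in U$ and $y\in V$,
\[
(1-w)y=\sum_{k=1}^j\langle s_{\beta_j}\cdots s_{\beta_{k+1}}\beta_k,\,y\rangle\,\beta_k
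\qquad\text{and}\qquad
E(x,(1-w)y)=\langle x,y\rangle .
\]
In particular, $w\neq1$ if $j\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
A Hurwitz move replaces two consecutive roots $(\beta,\beta')$ with $(s_\beta\beta',\beta)$ or $(\beta',s_{\beta'}\beta)$. If $E(\beta',\beta)=0$, then $E(\beta,\beta')=\langle\beta,\beta'\rangle$, and so $E(\beta,s_\beta\beta')=0=E(s_{\beta'}\beta,\beta')$. The other required values vanish by bilinearity. This proves (a).

For (b), put $y_k=s_{\beta_{k+1}}\cdots s_{\beta_j}y$ and $\lambda_k=\langle\beta_k,y_k\rangle$. Then $y_k=y-\sum_{l>k}\lambda_l\beta_l$, and the case $k=0$ is the first formula. Moreover,
\[
E(\beta_k,(1-w)y)=\lambda_k+\sum_{l>k}\lambda_l\langle\beta_k,\beta_l\rangle=\langle\beta_k,y\rangle .
\]
Taking $x=y=\beta_1$ shows that $w\ne1$.
\end{proof}

For the list of simple roots, part (b) gives $E(x,cy)=-E(y,x)$. Applying this twice, we see that $E$ is $c$-invariant.

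\section{Finiteness properties of the stabilizer}\label{sec2}

We first describe the stabilizer of an affine Coxeter system as the kernel of a character of the following kind. We then study the common kernel of several such characters.

\begin{definition}\label{def:rotation}
Let $Y$ be a set of at least two marked points in $D$. A \emph{rotation character} on $Y$ is a homomorphism $\varphi\colon\Gamma\to\Q$, defined on a finite index subgroup $\Gamma\subseteq P(Y)$, with the following property. If $T$ is the Dehn twist about a simple closed curve, and $N>0$ is such that $T^N\in\Gamma$, then $\varphi(T^N)=N$ if and only if the curve surrounds all of $Y$.
\end{definition}

Since $\Q$ is torsion-free, it suffices to check the condition for one value of $N$ for each curve. Since $\Gamma$ is finitely generated, the image of $\varphi$ is cyclic.

Until the end of the proof of Proposition \ref{prop:character}, we let $W$ be irreducible affine of rank $n$. We put $\partial=E(\delta,-)$; for a Euclidean quiver, this is the classical defect, up to a scalar. The linear form $\partial$ is non-zero and $c$-invariant. As $\delta$ lies in the radical, we have $\partial(\delta)=0$ and $E(-,\delta)=-\partial$.

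\begin{lemma}\label{lem:mu}
Let $(\beta_1,\dots,\beta_j)$ be triangular, with span $U$, and put $w=s_{\beta_1}\cdots s_{\beta_j}$. Suppose that $\delta\in U$. Then the fixed space of $w$ in $U$ is $\R\delta$, and $(1-w)U=U\cap\ker\partial$. In particular, there is $\mu_U\in U$ with $(1-w)\mu_U=\delta$. It satisfies $\langle\mu_U,x\rangle=-\partial(x)$ for all $x\in U$.
\end{lemma}
\begin{proof}
Since $E$ is non-degenerate on $U$, Lemma \ref{lem:euler}(b) identifies the kernel of $1-w$ on $U$ with the radical of the symmetric form on $U$, which is $\R\delta$. So $(1-w)U$ is a hyperplane in $U$. It lies in $\ker\partial$, because $E(\delta,(1-w)y)=\langle\delta,y\rangle=0$. Non-degeneracy also shows that $\partial$ is non-zero on $U$, so $(1-w)U=U\cap\ker\partial$. This space contains $\delta$. Finally, $\langle x,\mu_U\rangle=E(x,\delta)=-\partial(x)$ for $x\in U$.
\end{proof}

We apply this to the simple roots and write $\mu=\mu_V$. Then $\mu\notin\R\delta$, so $\partial(\mu)=-\langle\mu,\mu\rangle\neq0$. For $a\in\R$, define $g_a\in\GL(V)$ by
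\[
g_a(v)=v-a\,\frac{\partial(v)}{\partial(\mu)}\,\delta .
\]
These maps preserve the symmetric form, and $g_ag_{a'}=g_{a+a'}$. We claim that
\begin{equation}\label{eq:power}
c^N=g_N\qquad\text{whenever $|\overline W|$ divides $N$.}
\end{equation}
Indeed, both sides send $\mu$ to $\mu-N\delta$. As $c^N-1$ takes values in $\R\delta$, we have $(c^N-1)(1-c)=(1-c)(c^N-1)=0$. So both sides are the identity on $(1-c)V=\ker\partial$.

\begin{lemma}\label{lem:regular}
If $\beta$ is a root with $\partial(\beta)=0$, then $E(\beta,\mu)\neq0$.
\end{lemma}
\begin{proof}
The first formula of Lemma \ref{lem:euler}(b), applied to $(1-c)\mu=\delta$, gives $\delta_k=\langle\gamma_k,\mu\rangle=-\partial(\gamma_k)$. Hence $\partial(\gamma_k)\neq0$ for all $k$, and the $c$-orbit of $\beta$ contains no $\gamma_k$.

Put $N=|\overline W|$. By \eqref{eq:power}, we have $c^N\beta=\beta$. A finite $c$-orbit containing roots of both signs contains some $\gamma_k$. So all the roots $c^i\beta$ have the same sign. The sum $\sum_{i=0}^{N-1}c^i\beta$ is thus non-zero and fixed by $c$, and so it equals $m\delta$ with $m\neq0$. Since $E(\beta,\delta)=0$, we have
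\[
E(c^i\beta,\mu)=E(\beta,c^{-i}\mu)=E(\beta,\mu+i\delta)=E(\beta,\mu).
\]
Summing over $i$ gives $N\,E(\beta,\mu)=m\,\partial(\mu)\neq0$.
\end{proof}

The next lemma is the key point. It says that a partial twist never moves a factorization at the same speed as the full twist.

\begin{lemma}\label{lem:twist}
Let $\bt$ be in the Hurwitz orbit of $\bs$, let $0\leq j<n$, and let $N$ be a positive multiple of $|\overline W|$. Then $\Theta_j^N\cdot\bt\neq g_N\,\bt\,g_N^{-1}$.
\end{lemma}
\begin{proof}
Write $\bt=(s_{\beta_1},\dots,s_{\beta_n})$ for a triangular list of roots. Let $U$ be the span of $\beta_1,\dots,\beta_j$, and let $w=s_{\beta_1}\cdots s_{\beta_j}$. Suppose that equality holds. Then $g_N\beta_i=\pm w^N\beta_i$ for $i\leq j$, and $g_N\beta_i=\pm\beta_i$ for $i>j$. Both $g_N$ and $w^N$ act trivially on $V/\R\delta$, and no root lies in $\R\delta$, so all these signs are positive. In other words,
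\[
w^N|_U=g_N|_U\qquad\text{and}\qquad\partial(\beta_i)=0\ \text{ for } i>j .
\]
As the $\beta_i$ form a basis of $V$, there is $x\in U$ with $\partial(x)\neq0$. Then $w^Nx-x$ is a non-zero multiple of $\delta$, so $\delta\in U$ and Lemma \ref{lem:mu} applies.

We have $w^N\mu_U=\mu_U-N\delta$. Comparing this with $g_N\mu_U$ gives $\partial(\mu_U)=\partial(\mu)$. Now $\langle\mu,\mu\rangle=-\partial(\mu)$, while $\langle\mu,\mu_U\rangle$ and $\langle\mu_U,\mu_U\rangle$ both equal $-\partial(\mu_U)$. It follows that $\langle\mu-\mu_U,\mu-\mu_U\rangle=0$. So $\mu-\mu_U\in\R\delta$, and hence $\mu\in U$.

Since $j<n$, triangularity now gives $E(\beta_n,\mu)=0$. But $\partial(\beta_n)=0$, which contradicts Lemma \ref{lem:regular}.
\end{proof}

\begin{proposition}\label{prop:character}
If $W$ is irreducible affine, then $\Stab(\bs)\cap P_n$ is the kernel of a rotation character.
\end{proposition}
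\begin{proof}
Let $\widehat\Gamma\subseteq B_n$ be the stabilizer of the image of $\bs$ in $\overline W^{\,n}$. It has finite index and contains $\Stab(\bs)$.

Let $b\in\widehat\Gamma$, and write $b\cdot\bs=(s_{\beta_1},\dots,s_{\beta_n})$ as in Lemma \ref{lem:euler}(a). After changing signs, we have $\beta_i\equiv\alpha_i$ modulo $\R\delta$. The linear map $g$ with $g\alpha_i=\beta_i$ thus has the form $g(v)=v+f(v)\delta$ for a linear form $f$. It preserves $E$, because both lists are triangular and $\langle\beta_i,\beta_j\rangle=\langle\alpha_i,\alpha_j\rangle$. Expanding $E(gx,gy)=E(x,y)$ gives
\[
f(x)\partial(y)=f(y)\partial(x)\qquad\text{for all } x,y\in V.
\]
So $f$ is a multiple of $\partial$, and $g=g_a$ for some $a\in\R$. We have shown that
\[
b\cdot\bs=g_a\,\bs\,g_a^{-1}.
\]

If $g_a$ commutes with every $s_i$, then $a\,\partial(\alpha_i)=0$ for all $i$, and so $a=0$. Hence $a$ is determined by $b$, and we set $\varphi(b)=a$. The Hurwitz action on tuples in $\GL(V)$ commutes with conjugation. Therefore $\varphi\colon\widehat\Gamma\to\R$ is a homomorphism, and its kernel is $\Stab(\bs)$. Its image is discrete, since the elements $g_as_ig_a^{-1}$ lie in the discrete group $W$.

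Let $N$ be a positive multiple of $|\overline W|$. By \eqref{eq:power}, we have $\varphi(\Delta^{2N})=N$, so $\varphi$ takes values in $\Q$. The twist about a curve surrounding $j<n$ points has the form $T=b^{-1}\Theta_jb$ with $b\in B_n$. We have $T^N\in\widehat\Gamma$, as $N$th powers are trivial in $\overline W$. The equality $\varphi(T^N)=N$ would mean that $\Theta_j^N\cdot\bt=g_N\bt g_N^{-1}$ for $\bt=b\cdot\bs$, and this is excluded by Lemma \ref{lem:twist}. So the restriction of $\varphi$ to $\widehat\Gamma\cap P_n$ is the required character.
\end{proof}

The next two propositions concern only braid groups. Let $Z_1,\dots,Z_r$ be disjoint subsets of $Z$, where $r\geq1$, and suppose that each $Z_i$ carries a rotation character, with domain $\Gamma_i$. Put
\[
\Gamma=\bigcap_{i=1}^r\pi_{Z_i}^{-1}(\Gamma_i),
\]
a finite index subgroup of $P(Z)$. Let $\varphi_i\colon\Gamma\to\Q$ be the composite of $\pi_{Z_i}$ with the $i$th character, and let $\psi_i=\varphi_i-\varphi_1$. We define
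\[
K=\bigcap_{i=1}^r\ker\varphi_i\qquad\text{and}\qquad L=\bigcap_{i=2}^r\ker\psi_i ,
\]
where $L=\Gamma$ if $r=1$. If $\Delta^{2N}\in\Gamma$, then $\varphi_i(\Delta^{2N})=N$ for all $i$. So $\Delta^{2N}$ is a central element of $L$, and $K$ is the kernel of $\varphi_1$ on $L$. By Lemma \ref{lem:central}, the groups $K$ and $L$ are of type $\F_m$ for the same values of $m$.

\begin{proposition}\label{prop:positive}
Let $m\geq1$, and suppose that $|Z_i|\geq m+1$ for $2\leq i\leq r$. Then $K$ is of type $\F_m$.
\end{proposition}
\begin{proof}
We prove the statement for $L$ by induction on $r$, for all $Z$ simultaneously. If $r=1$, then $L$ has finite index in $P(Z)$, and we are done. Let $r\geq2$. The complex $\A=\A(Z,Z_r)$ is $(m-1)$-connected by Theorem \ref{thm:hw}. We check that the action of $L$ on $\A$ satisfies the other hypotheses of Theorem \ref{thm:brown}.

Let $\sigma$ be a simplex of $\A$, and let $\Gamma_\sigma$ and $L_\sigma$ be its stabilizers in $\Gamma$ and $L$. Then $\Gamma_\sigma$ has finite index in the pure braid group of $(D_\sigma,Z_\sigma)$. Let $T$ be the twist about a curve in $D_\sigma$ surrounding all of $Z_\sigma$, and choose $N>0$ with $T^N\in\Gamma$. This curve surrounds $Z_1,\dots,Z_{r-1}$, but it misses at least one point of $Z_r$. Hence
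\begin{equation}\label{eq:T}
\psi_i(T^N)=0\quad\text{for } 2\leq i<r,\qquad\text{and}\qquad\psi_r(T^N)\neq0 .
\end{equation}

\emph{Stabilizers.} For $i<r$, the inclusion of $(D_\sigma,Z_i)$ in $(D,Z_i)$ induces an isomorphism of pure braid groups which respects Dehn twists. So the induction hypothesis applies to the disc $D_\sigma$, with marked points $Z_\sigma$ and subsets $Z_1,\dots,Z_{r-1}$. After passing to a subgroup of finite index, it says that
\[
L'_\sigma=\{b\in\Gamma_\sigma\mid\psi_i(b)=0\text{ for } 2\leq i<r\}
\]
is of type $\F_m$. By \eqref{eq:T}, the element $T^N$ lies in $L'_\sigma$, where it is central, and $\psi_r$ does not vanish on it. Since $L_\sigma$ is the kernel of $\psi_r$ on $L'_\sigma$, Lemma \ref{lem:central} shows that $L_\sigma$ is of type $\F_m$.

\emph{Orbits.} The group $\Gamma$ has finitely many orbits of simplices, and $L$ is the kernel of $\psi=(\psi_2,\dots,\psi_r)\colon\Gamma\to\Q^{r-1}$. The $L$-orbits in the $\Gamma$-orbit of $\sigma$ correspond to the cosets of $\psi(\Gamma_\sigma)$ in the finitely generated group $\psi(\Gamma)$. It is thus enough to show that $\psi(\Gamma_\sigma)$ spans $\Q^{r-1}$. For $2\leq i<r$, choose a curve in $D_\sigma$ surrounding exactly the points of $Z_i$. A suitable power of the twist about it lies in $\Gamma_\sigma$, and $\psi$ maps this power to a non-zero multiple of the $i$th coordinate vector. The remaining coordinate vector is provided by \eqref{eq:T}.
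\end{proof}

\begin{proposition}\label{prop:negative}
Suppose that $r=2$ and $Z=Z_1\sqcup Z_2$. Then $K$ is not of type $\FP_{n-2}(\Q)$, where $n=|Z|$.
\end{proposition}
\begin{proof}
Let $\overline\Gamma$ be the image of $\Gamma$ in $P(Z)/\langle\Delta^2\rangle$. It has finite index, so by Section \ref{sec:braids} it has a finite classifying space of dimension $n-2$ and non-zero Euler characteristic. The map $\psi_2$ vanishes on $\Gamma\cap\langle\Delta^2\rangle$, and so it induces a homomorphism $\overline\psi\colon\overline\Gamma\to\Q$. This is non-zero on a power of the twist about a curve surrounding exactly $Z_2$. Its image is therefore infinite cyclic, and by Lemma \ref{lem:milnor} its kernel is not of type $\FP_{n-2}(\Q)$.

This kernel is the image of $L$ in $\overline\Gamma$. Now $K$ meets $\langle\Delta^2\rangle$ trivially, and $K\times\langle\Delta^{2N}\rangle$ has finite index in $L$ for suitable $N$. Hence $K$ is isomorphic to a finite index subgroup of $\ker\overline\psi$.
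\end{proof}

We return to Coxeter groups. The order of the simple reflections is arbitrary in the next two statements.

\begin{theorem}\label{thm:obstruction}
Let $W$ be a Coxeter group, and let $J\subseteq\{1,\dots,n\}$. Suppose that the standard parabolic subgroup $W_J$ is the direct product of two irreducible affine Coxeter groups, and that $m_{ij}$ is even or infinite whenever $i\in J$ and $j\notin J$. Then $\Stab(\bs)$ is not of type $\FP_{|J|-2}(\Q)$.

In particular, if $W$ is right-angled and not word hyperbolic, then $\Stab(\bs)$ is not finitely presented.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:retract}(a) and Proposition \ref{prop:character}, the group $\Stab(\bs_J)\cap P_J$ has the form considered in Proposition \ref{prop:negative}. So it is not of type $\FP_{|J|-2}(\Q)$. The parity assumption ensures that killing the $s_j$ with $j\notin J$ defines a retraction $W\to W_J$. By Lemma \ref{lem:retract}(b), the group $\Stab(\bs_J)\cap P_J$ is a retract of a finite index subgroup of $\Stab(\bs)$, and the first claim follows.

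A right-angled Coxeter group which is not word hyperbolic has a standard parabolic subgroup of type $\widetilde A_1\times\widetilde A_1$; see \cite[Sect.~12.6]{dav}. The first claim then applies with $|J|=4$.
\end{proof}

\begin{theorem}\label{thm:euclidean}
Let $W$ be a Coxeter group whose irreducible components are all finite or affine. Let $q_1\leq\dots\leq q_r$ be the ranks of the affine components.
\begin{itemize}
\item[(a)] If $r\leq1$, then $\Stab(\bs)$ is of type $\F_\infty$.
\item[(b)] If $r\geq2$, then $\Stab(\bs)$ is of type $\F_{q_2-1}$, but not of type $\FP_{q_1+q_2-2}(\Q)$.
\end{itemize}
In particular, $\Stab(\bs)$ is always finitely generated, and it is finitely presented if and only if at most one component has type $\widetilde A_1$.
\end{theorem}
\begin{proof}
If $r=0$, then $\Stab(\bs)$ has finite index in $B_n$. Otherwise, let $Z_i$ be the set of marked points belonging to the $i$th affine component, with the rotation character from Proposition \ref{prop:character}. By Lemma \ref{lem:retract}(a), the group $\Stab(\bs)\cap P_n$ is the subgroup of $K$ cut out by the finite components, and this has finite index in $K$. Proposition \ref{prop:positive} now gives (a) and the first half of (b). The second half is Theorem \ref{thm:obstruction}, applied to the first two affine components.

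For the last assertion, suppose that $r\geq2$. If $q_2\geq3$, then (b) gives type $\F_2$. If $q_2=2$, then $q_1=2$, and (b) gives type $\F_1$ but not type $\FP_2(\Q)$. The only irreducible affine type of rank two is $\widetilde A_1$.
\end{proof}

The two bounds in (b) meet when $q_1=2$. When $q_1\geq3$ there is a gap between them, which we do not close. To obtain irreducible examples, we need one more lemma.

\begin{lemma}\label{lem:free}
Suppose that $n\geq2$ and that $m_{in}=\infty$ for all $i<n$. Then $\Stab(\bs)$ is equal to $\Stab(s_1,\dots,s_{n-1})$, regarded as a subgroup of $B_{n-1}\subseteq B_n$.
\end{lemma}
\begin{proof}
Only the inclusion $\Stab(\bs)\subseteq B_{n-1}$ needs proof. We have $W=W'*\langle s_n\rangle$, where $W'=\langle s_1,\dots,s_{n-1}\rangle$. Let $\rho\colon F\to W$ correspond to $\bs$. Choose an arc $R$ from $z_n$ to $\partial D\setminus\{*\}$ which meets the fixed tethers only in $z_n$. Cutting along $R$ gives a disc $D'$ with marked points $z_1,\dots,z_{n-1}$, whose loops form the subgroup $F'=\langle x_1,\dots,x_{n-1}\rangle$ of $F$.

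Let $b\in\Stab(\bs)$. Represent $b_*(x_1\cdots x_{n-1})$ by a simple loop $\ell$ based at $*$ which crosses $R$ transversally and as few times as possible, say $k$ times. Then
\[
[\ell]=u_0\,x_n^{\pm1}\,u_1\cdots x_n^{\pm1}\,u_k,
\]
where $u_0,\dots,u_k\in F'$ are given by the pieces of $\ell$ between the crossings. Suppose that $k>0$. Since $\rho([\ell])=s_1\cdots s_{n-1}\in W'$, the normal form theorem for free products gives an index $0<i<k$ with $\rho(u_i)=1$.

The corresponding piece $\lambda$ of $\ell$ has both ends on $R$, and it cuts off a subdisc of $D'$ not containing $*$. Let $j$ be the number of marked points in this subdisc. Up to conjugation and inversion, $\rho(u_i)$ is the product of the first $j$ entries of a tuple in the Hurwitz orbit of $(s_1,\dots,s_{n-1})$. By Lemma \ref{lem:euler}, this forces $j=0$.

If both ends of $\lambda$ lie on the same side of $R$, then $\lambda$ forms an empty bigon with $R$, contrary to the minimality of $k$. So they lie on opposite sides. Then $\lambda$ and a segment of $R$ bound a disc $\Omega$ in the interior of $D$ whose only marked point is $z_n$. When continued beyond the end of $\lambda$ which is nearer to $z_n$, the loop $\ell$ enters $\Omega$. It can leave $\Omega$ only through that segment, by crossing $R$ in the opposite direction. Hence some piece of $\ell$ inside $\Omega$ joins two crossings of opposite directions. This piece forms an empty bigon with $R$, again a contradiction.

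So $k=0$. Thus $\ell$ is a simple loop in $D'$ surrounding all $n-1$ marked points, and $[\ell]=x_1\cdots x_{n-1}$. Up to isotopy, $b$ therefore fixes $\ell$. As there is only one marked point outside $\ell$, we conclude that $b\in B_{n-1}$.
\end{proof}

Our main result now follows.

\begin{theorem}\label{thm:main}
For every $d\geq1$, there is an irreducible Coxeter system of rank $d+4$ whose Hurwitz stabilizer is of type $\F_d$ but not of type $\FP_{d+1}(\Q)$, and hence not of type $\F_{d+1}$.
\end{theorem}
\begin{proof}
Let $W'$ be of type $\widetilde A_1\times\widetilde A_d$, with simple reflections $s_1,\dots,s_{d+3}$ in any order. Its components have ranks $q_1=2$ and $q_2=d+1$. By Theorem \ref{thm:euclidean}(b), the group $\Stab(s_1,\dots,s_{d+3})$ is of type $\F_d$ but not of type $\FP_{d+1}(\Q)$. Add a generator $s_{d+4}$, with $m_{i,d+4}=\infty$ for all $i\leq d+3$. The resulting Coxeter system is irreducible, and it has the same stabilizer by Lemma \ref{lem:free}.
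\end{proof}

\begin{corollary}
Let $\Bbbk$ be an algebraically closed field, and let $d\geq1$. There is a connected acyclic quiver $Q$ such that the stabilizer, under mutation, of every complete exceptional sequence of $\Bbbk Q$-modules is of type $\F_d$ but not of type $\F_{d+1}$.
\end{corollary}
\begin{proof}
Take the disjoint union of the Kronecker quiver and an acyclic quiver of type $\widetilde A_d$. Let $Q$ be obtained by adding a new sink, with two arrows to it from every other vertex. The Weyl group of $Q$ is the Coxeter group in the proof of Theorem \ref{thm:main}.

Send each exceptional module to the reflection in its dimension vector. This map is injective, and it turns mutation into the Hurwitz action \cite{cb,is}. It sends an exceptional sequence of all the simple modules, ending with the new one, to a tuple $\bs$ as in that proof. The stabilizer of this sequence is therefore $\Stab(\bs)$. All other stabilizers are conjugate to it, since mutation is transitive \cite{cb}.
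\end{proof}

\end{document}
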